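\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\NN}{\ensuremath{\mathbb{N}}}
\newcommand{\RR}{\ensuremath{\mathbb{R}}}
\newcommand{\mC}{\ensuremath{\mathcal{C}}}
\newcommand{\mD}{\ensuremath{\mathcal{D}}}
\newcommand{\mF}{\ensuremath{\mathcal{F}}}
\newcommand{\mG}{\ensuremath{\mathcal{G}}}
\newcommand{\st}{\ensuremath{\colon\,}}
\newcommand{\eps}{\ensuremath{\varepsilon}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\link}{link}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

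\begin{document}

\title[Uniform face ideals modulo half of the variables]{Uniform face ideals modulo half of the variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F55, 13D02, 05E45}
\keywords{Uniform face ideal, linear resolution, nested colouring, Koszul complex, cellular resolution}

\begin{abstract}
    We give a short proof of Cook's theorem that linear first syzygies, a linear resolution, and linear resolutions
    of all powers are, for a uniform face ideal, each equivalent to the ordered colouring being nested.  Modulo half
    of the variables, every such ideal becomes a direct sum of cyclic modules, and both directions of the theorem
    can be read from the summands.

    The same decomposition yields the graded Betti numbers and the minimal cubical resolution in the nested case.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:introduction}

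Many monomial ideals with linear resolutions are built by recording combinatorial data in pairs of variables
$x_i$ and $y_i$.  The Hibi ideals of posets, studied by Herzog and Hibi~\cite{HH-p}, are of this kind, as are some
of the ideals that Biermann and Van Tuyl~\cite{BVT} obtained from coloured simplicial complexes.  Cook~\cite{Co}
extended the latter examples by attaching a \emph{uniform face ideal} $I(\Delta,\mC)$ to every simplicial complex
$\Delta$ with an ordered colouring $\mC$.  His main theorem~\cite[Theorem~6.8]{Co} states that three conditions on
this ideal---linear first syzygies, a linear resolution, and linear resolutions of all powers---each hold exactly
when the links of the vertices decrease along every colour class.  Such colourings are called \emph{nested}.

The usual route to the sufficiency of nesting is through linear quotients.  Cook showed that the ideal and its powers
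are weakly polymatroidal, and then applied a theorem of Kokubo and Hibi~\cite{KH}.  In the squarefree case, Herzog and
Hibi~\cite[Theorem~2.1]{HH-f} checked linear quotients directly.  Their check adapts to every nested colouring, and it
gives the shortest earlier argument that we know.  Fl{\o}ystad, Greve, and Herzog~\cite[Sections~5 and~6]{FGH} reached
uniform face ideals by specialising co-letterplace ideals, which also have linear quotients.  In each case, one orders
the generators, computes the successive colon ideals, and appeals to an induction that adjoins one generator at a time
(see Herzog and Takayama~\cite{HT}).  The necessity of nesting is a separate matter, which Cook settled by finding
minimal elements in a generating set of binomial syzygies~\cite[Lemma~6.3]{Co}.

We replace both arguments by one computation.  If $I$ is any uniform face ideal, then $I/(y_1,\ldots,y_k)I$ is a direct
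sum of cyclic $K[x_1,\ldots,x_k]$-modules, one for each face, simply because the generators of $I$ have different
exponents in the $y$-variables (Proposition~\ref{pro:split}).  Linear first syzygies force the annihilators of these
summands to be prime, and this forces nesting.  Conversely, nesting makes the annihilators ideals of variables and makes
$I$ free over $K[y_1,\ldots,y_k]$, so that $I$ has the Betti numbers of a direct sum of Koszul complexes.  This proves
the whole of Cook's theorem, over any field (Theorem~\ref{thm:main}).  The proof needs no ordering of the generators,
no induction on them, no mapping cones, and no generating set of syzygies.  The only outside result that it uses,
beyond basic homological algebra, is the exactness of the Koszul complex on a set of variables.

Explicit resolutions in the nested case have also been obtained in several ways.  Cook~\cite[Section~7]{Co} used a
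collapsible cubical complex, and Herzog and Hibi~\cite[Theorem~1.3]{HH-f} treated the squarefree case by induction on
the faces.  For the larger family of co-letterplace ideals, D'Al\`i, Fl{\o}ystad, and Nematbakhsh~\cite{DFN} used
canonical modules, while Lu and Wang~\cite{LW} used Betti splittings.  Here the Betti numbers
(Corollary~\ref{cor:betti}) and the cubical resolution (Theorem~\ref{thm:cellular}) follow at once from the direct sum.

Section~\ref{sec:prelim} fixes notation and proves two known elementary lemmas.  Section~\ref{sec:linear} contains the
decomposition and the proof of the main theorem.  Section~\ref{sec:resolution}, on which that proof does not depend,
gives the Betti numbers and the cubical resolution.

\section{Preliminaries}\label{sec:prelim}

In this section, we set up the algebra and restate nesting as a property of a set of lattice points.

\subsection{Free resolutions}\label{sub:prelim-res}~

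Throughout, $K$ is a field, and $R = K[x_1,\ldots,x_k,y_1,\ldots,y_k]$ has the standard grading.  We put
\[
    S = R/(y_1,\ldots,y_k) = K[x_1,\ldots,x_k] \quad \text{and} \quad T = K[y_1,\ldots,y_k] \subset R.
\]
For an $R$-module $M$, we write $\ol{M}$ for the $S$-module $M \otimes_R S = M/(y_1,\ldots,y_k)M$, and likewise for
complexes.  A graded module $M$ generated in degree $n$ has \emph{linear first syzygies} if its graded Betti numbers
satisfy $\beta_{1,j}(M) = 0$ for $j \neq n+1$.  It has a \emph{linear resolution} if $\beta_{i,j}(M) = 0$ whenever
$j \neq n+i$.

The quotient of $S$ by $d$ of its variables is minimally resolved by the Koszul complex on those variables, whose
$i^{\rm th}$ term is $S(-i)^{\binom{d}{i}}$; see~\cite[Corollary~1.6.14]{BH}.  We also need the following standard fact
(cf.~\cite[Proposition~1.1.5]{BH}).

\begin{lemma}\label{lem:exact}
    Let $\mG$ be a complex of finitely generated graded $R$-modules.  If every term of $\mG$ is free over $T$, then
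    $\mG$ is exact if and only if $\ol{\mG}$ is exact.
\end{lemma}
\begin{proof}
    The sequence $y_1,\ldots,y_k$ is regular on every nonzero term.  It thus suffices to factor out a single variable
    $z$ that acts injectively on every term.  By the long exact sequence of
    $0 \to \mG(-1) \xrightarrow{z} \mG \to \mG/z\mG \to 0$, the complex $\mG/z\mG$ is exact if and only if $z$ acts
    bijectively on each $H_i(\mG)$.  The latter happens if and only if each $H_i(\mG)$ is zero, since a nonzero
    element of least degree is not a multiple of $z$.
\end{proof}

\subsection{Nested colourings \& uniform face ideals}\label{sub:prelim-ufi}~

We order $\NN_0^k$ componentwise, and we denote its unit vectors by $u_1,\ldots,u_k$.  A set $P \subset \NN_0^k$ is an
\emph{order ideal} if $b \leq a \in P$ implies $b \in P$; equivalently, if $a - u_i \in P$ whenever $a \in P$ and
$a_i > 0$.  Given $c \in \NN_0^k$ and a nonempty set $P$ of vectors $a \in \NN_0^k$ with $a \leq c$, we define
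\[
    I(P,c) = (m_a \st a \in P) \subset R, \quad \text{where} \quad
    m_a = x^{c-a}y^a = \prod_{i=1}^k x_i^{c_i-a_i} y_i^{a_i}.
\]
The $m_a$ are distinct monomials of the same degree $n = c_1 + \cdots + c_k$, so they generate $I(P,c)$ minimally.

The following notions are those of~\cite[Definitions~3.2, 4.1, and~4.2]{Co}.

\begin{definition}\label{def:ufi}
    Let $\Delta$ be a simplicial complex on $[n] = \{1,\ldots,n\}$.  An \emph{ordered $k$-colouring} $\mC$ of $\Delta$
    is a partition of $[n]$ into possibly empty, linearly ordered classes $C_i = \{v_{i,1} < \cdots < v_{i,c_i}\}$,
    $1 \leq i \leq k$, such that no face has two vertices in one class.  It is \emph{nested with the nesting order} if
    \[
        \link_\Delta(v_{i,j}) \subset \link_\Delta(v_{i,j-1}) \quad
        \text{for all } 1 \leq i \leq k \text{ and } 2 \leq j \leq c_i,
    \]
    where $\link_\Delta(v) = \{\sigma \setminus \{v\} \st v \in \sigma \in \Delta\}$.

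    The \emph{index vector} of a face $\sigma$ has $i^{\rm th}$ entry $j$ if $v_{i,j} \in \sigma$, and $0$ if $\sigma$
    misses $C_i$.  We write $P(\Delta,\mC)$ for the set of all index vectors.  The \emph{uniform face ideal} is
    $I(\Delta,\mC) = I(P(\Delta,\mC),c)$, where $c = (c_1,\ldots,c_k)$.
\end{definition}

The next lemma is all that we use about $\Delta$.  Its second part is~\cite[Proposition~6.2]{Co}.

\begin{lemma}\label{lem:nested}
    Let $\mC$ be an ordered $k$-colouring of $\Delta$, and let $P = P(\Delta,\mC)$.
    \begin{enumerate}
        \item If $a \in P$, then $a - a_iu_i \in P$ for every $i$.
        \item The colouring $\mC$ is nested with the nesting order if and only if $P$ is an order ideal.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Let $a$ be the index vector of a face $\sigma$, and suppose $j = a_i > 0$.  The face
    $\tau = \sigma \setminus \{v_{i,j}\}$ has index vector $a - a_iu_i$, which proves (i).  In particular,
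    $a - u_i \in P$ if $j = 1$.  If $j \geq 2$, then $a - u_i \in P$ means that $\tau \in \link_\Delta(v_{i,j-1})$.
    Since $\tau$ runs through $\link_\Delta(v_{i,j})$ as $\sigma$ runs through the faces containing $v_{i,j}$, this
    proves (ii).
\end{proof}

\section{Linear resolutions}\label{sec:linear}

In this section, we decompose $\ol{I(P,c)}$ and deduce Cook's theorem.  For $a \in P$, we set
\[
    J_a = (x^{a-b} \st b \in P,\ b < a) \subset S.
\]
If $P$ is an order ideal, then clearly $J_a = (x_i \st a_i > 0)$.

The two parts of the proposition below come from sorting the monomials of the ideal by their exponent on $y$ and by
their exponent on $x$, respectively.

\begin{proposition}\label{pro:split}
    Let $I = I(P,c)$.
    \begin{enumerate}
        \item For every $P$, we have $\ol{I} = \bigoplus_{a \in P} S\,\ol{m}_a$, and the annihilator of $\ol{m}_a$
            in $S$ is $J_a$.  Thus
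            \[
                \ol{I} \cong \bigoplus_{a \in P} (S/J_a)(-n).
            \]
        \item If $P$ is closed under componentwise minima, e.g., if $P$ is an order ideal, then $I$ is free over $T$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Grade $R$ by the exponent vector of $y$.  Then $S$ lies in degree $0$, while the generator $\ol{m}_a$ of $\ol{I}$
    lies in degree $a$.  Hence the sum in (i) is direct.  A monomial $x^w m_a$ belongs to the monomial ideal
    $(y_1,\ldots,y_k)I$ if and only if it is divisible by some $y_j m_b$ with $b \in P$.  Comparing exponents, this says
    that $b < a$ and $w \geq a - b$ for some $b \in P$, that is, $x^w \in J_a$.  This proves (i).

    Now grade $R$ by the exponent vector of $x$.  The component of $I$ in degree $w$ is $x^w$ times the ideal
    $(y^a \st a \in P,\ a \geq c - w)$ of $T$.  Under the hypothesis of (ii), the vectors $a$ occurring here have a
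    least member, if there are any.  Each component is therefore zero or isomorphic to $T$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{Cook~\cite[Theorem~6.8]{Co}}]\label{thm:main}
    For an ordered $k$-colouring $\mC$ of a simplicial complex $\Delta$, these conditions on $I = I(\Delta,\mC)$ are
    equivalent:
    \begin{enumerate}
        \item the first syzygies of $I$ are linear;
        \item the minimal free resolution of $I$ is linear;
        \item the minimal free resolution of $I^t$ is linear for every $t \geq 1$;
        \item $\mC$ is nested with the nesting order.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Put $P = P(\Delta,\mC)$.  By Lemma~\ref{lem:nested}(ii), condition (iv) says that $P$ is an order ideal.
    The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are trivial.

    (i) $\Rightarrow$ (iv).  The relations among the $m_a$ are generated by linear ones.  As $- \otimes_R S$ is right
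    exact, the same is true of the relations among the $\ol{m}_a$, which form the module $\bigoplus_{a \in P} J_a$ by
    Proposition~\ref{pro:split}(i).  So each $J_a$ is generated by linear forms, and hence is prime.  If $a \in P$ and
    $a_i > 0$, then $x_i^{a_i} \in J_a$ by Lemma~\ref{lem:nested}(i).  Therefore $x_i \in J_a$, which means that
    $a - u_i \in P$.

    (iv) $\Rightarrow$ (iii).  We have $I^t = I(P + \cdots + P, tc)$, with $t$ summands.  A sum of order ideals is an
    order ideal: if $w \leq a + b$, then $w = a' + (w - a')$ with $a' = \min(w,a) \leq a$ and $0 \leq w - a' \leq b$.
    It thus suffices to show that $I(P,c)$ has a linear resolution for an arbitrary order ideal $P$ and an arbitrary
    upper bound $c$.  Let $\mF$ be its minimal free resolution.  Proposition~\ref{pro:split} and Lemma~\ref{lem:exact},
    applied to $\mF \to I(P,c) \to 0$, show that $\ol{\mF}$ is a minimal free resolution over $S$ of
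    $\bigoplus_{a \in P} (S/J_a)(-n)$.  Each $J_a$ is generated by variables, so $\ol{\mF}$ is a direct sum of Koszul
    complexes twisted by $-n$.  Hence $\ol{\mF}$ is linear, and so is $\mF$, which has the same twists.
\end{proof}

\begin{example}\label{exa:path}
    Let $\Delta$ be the path $\langle 12, 23, 34 \rangle$, and let $\mC$ have classes $\{3 < 1\}$ and $\{2 < 4\}$.
    Then $P(\Delta,\mC) = \{0,1,2\}^2 \setminus \{(2,2)\}$ is an order ideal, and
    \[
        \ol{I(\Delta,\mC)}(4) \cong S \oplus (S/(x_1))^2 \oplus (S/(x_2))^2 \oplus (S/(x_1,x_2))^3.
    \]
    So $I(\Delta,\mC)$ has a linear resolution with Betti numbers $8$, $10$, and $3$.

    Let $\mD$ be obtained by reversing both orders.  Now $P(\Delta,\mD) = \{0,1,2\}^2 \setminus \{(1,1)\}$, and the
    ideal $J_{(1,2)} = (x_1,x_2^2)$ shows that $I(\Delta,\mD)$ does not have linear first syzygies.  However,
    $P(\Delta,\mD) + P(\Delta,\mD) = \{0,\ldots,4\}^2$, so $I(\Delta,\mD)^2$ has a linear resolution.  Thus ``every
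    $t$'' cannot be weakened to ``some $t$'' in Theorem~\ref{thm:main}.
\end{example}

\begin{remark}\label{rem:credit}
    Some of the ingredients above have appeared before.
    \begin{enumerate}
        \item Reducing the powers to the ideal itself, by showing that the family is closed under products, is Cook's
            idea~\cite[Corollary~5.3]{Co}.
        \item For an order ideal, the $J_a$ generate the colon ideals of the linear quotients argument.  In the
            squarefree case, their Koszul complexes occur as successive quotients in the inductive proof
            of~\cite[Theorem~1.3]{HH-f}.  What we add is that these pieces form a direct sum modulo the $y$-variables,
            and that the direct sum exists without any nesting hypothesis.
        \item Regular sequences are also central to~\cite{FGH}, where they consist of differences of variables and act
            on a quotient ring.  Our sequence $y_1,\ldots,y_k$ is regular on the ideal, but in general not on its
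            quotient.
    \end{enumerate}
\end{remark}

\section{Betti numbers \& cellular resolutions}\label{sec:resolution}

In this section, we recover~\cite[Theorems~7.10 and~7.11]{Co} from Proposition~\ref{pro:split}.

\subsection{Betti numbers}\label{sub:betti}~

The formula for the Betti numbers extends beyond nested colourings.  We write $f_{d-1}(\Delta)$ for the number of faces
of $\Delta$ with $d$ vertices.

\begin{corollary}\label{cor:betti}
    Let $\mC$ be an ordered $k$-colouring of a simplicial complex $\Delta$ on $[n]$.  If $P = P(\Delta,\mC)$ is closed
    under componentwise minima, then
    \[
        \beta_{i,n+j}(I(\Delta,\mC)) = \sum_{a \in P} \beta^S_{i,j}(S/J_a).
    \]
    In particular, if $\mC$ is nested with the nesting order, then
    \[
        \beta_{i,n+i}(I(\Delta,\mC)) = \sum_{d \geq i} \binom{d}{i} f_{d-1}(\Delta),
    \]
    and all other graded Betti numbers vanish.
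\end{corollary}
\begin{proof}
    By Proposition~\ref{pro:split} and Lemma~\ref{lem:exact}, the minimal free resolution of $I(\Delta,\mC)$ reduces
    to that of $\bigoplus_{a \in P} (S/J_a)(-n)$.  In the nested case, a face with $d$ vertices contributes a Koszul
    complex on $d$ variables.
\end{proof}

\begin{example}\label{exa:non-nested}
    Let $\Delta = \langle 12, 34 \rangle$ have the non-nested colouring with classes $\{1 < 3\}$ and $\{2 < 4\}$, as
    in~\cite[Example~6.7]{Co}.  Its index vectors are closed under minima.  We have $J_{(2,2)} = (x_1,x_2)^2$, and
    $J_a = (x_i \st a_i > 0)$ for the other six index vectors $a$.  Hence the nonzero Betti numbers of the uniform face
    ideal are $\beta_{0,4} = 7$, $\beta_{1,5} = 6$, $\beta_{1,6} = 3$, $\beta_{2,6} = 1$, and $\beta_{2,7} = 2$.
\end{example}

\subsection{The cubical resolution}\label{sub:cubical}~

Let $P$ be an order ideal.  For $a \in P$ and $A \subset \{i \st a_i > 0\}$, let $(a,A)$ denote the cube in $\RR^k$ with
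vertices $a - \sum_{i \in B} u_i$, where $B \subset A$.  These cubes correspond to the boolean intervals of $P$, and they
form the cubical complex of~\cite[Definition~7.3]{Co}.  If each vertex $b$ is labelled by $m_b$, then the least common
multiple of the labels on $(a,A)$ is $m_a \prod_{i \in A} x_i$.  Thus the associated cellular free complex $\mF$, in the
sense of Bayer and Sturmfels~\cite{BS}, has a basis element $\eps_{a,A}$ in homological degree $\#A$ and internal degree
$n + \#A$ for each cube, and its differential is
\[
    \partial(\eps_{a,A}) = \sum_{i \in A} (-1)^{\#\{j \in A \st j < i\}}
        \left( x_i\,\eps_{a,A \setminus \{i\}} - y_i\,\eps_{a-u_i,A \setminus \{i\}} \right).
\]
We augment $\mF$ by sending $\eps_{a,\emptyset}$ to $m_a$.  The result is again a complex, since
$x_i m_a = y_i m_{a-u_i}$.  No topology is needed to see that it is exact.

\begin{theorem}[{Cook~\cite[Theorem~7.10]{Co}}]\label{thm:cellular}
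    If $\mC$ is nested with the nesting order and $P = P(\Delta,\mC)$, then $\mF$ is a minimal free resolution of
    $I = I(\Delta,\mC)$.
\end{theorem}
\begin{proof}
    Setting the $y_i$ to zero deletes the second term in each summand of $\partial$.  By
    Proposition~\ref{pro:split}(i), the complex $\ol{\mF} \to \ol{I} \to 0$ is therefore the direct sum, over $a \in P$,
    of the augmented Koszul resolutions of the modules $(S/J_a)(-n)$.  In particular, it is exact.  By
    Proposition~\ref{pro:split}(ii) and Lemma~\ref{lem:exact}, so is $\mF \to I \to 0$.  The resolution is minimal
    because the entries of $\partial$ are linear.
\end{proof}

\end{document}
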